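\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[The threshold of optimality]{Optimality of the free quantum evolution: the sharp threshold and the role of the nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a free Schr\"odinger evolution minimises the Guerra--Morato action among flows with the same initial and final densities. A competing flow is measured by $\Theta$, the time integral of its relative Fisher information divided by its relative entropy. A continuous solution of finite energy, in any dimension and with any nodal set, is a global minimiser among the competitors with $\Theta\le\theta$ if and only if $\theta\le4\pi$ and its phase is single-valued. Without a bound on $\Theta$ the action is unbounded below and no solution is even a local minimiser, so two optimality theorems of Morato are false as stated. We also obtain a sharp uniqueness criterion for solutions whose modulus is prescribed at two times.
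\end{abstract}
\maketitle

\section{Introduction}

Let $\psi$ be a normalised solution of
\begin{equation}\label{Sch}
i\partial_t\psi+\tfrac12\nabla^2\psi=0,\qquad x\in\R^d,\quad t\in[0,1].
\end{equation}
Its density $\rho=|\psi|^2$ and the gradient $v$ of its phase describe a flow from $\rho_0$ to $\rho_1$. Is this flow cheaper than the other flows joining the same two densities? The cost we consider is
\begin{equation}\label{AQ}
A^Q(\rho,v):=\int_0^1\!\!\int_{\R^d}(v^2-u^2)\rho\,dx\,dt,\qquad u:=\tfrac12\nabla\ln\rho,
\end{equation}
that is, the Benamou--Brenier action \cite{BB} minus a Fisher information.

The link between critical points of $A^Q$ and the Schr\"odinger equation goes back to Guerra and Morato \cite{GM}, see also Nelson \cite{N}. It was recast as a differential game by Pavon \cite{P}, and in Wasserstein geometry by von Renesse \cite{vR} and by Conforti and Pavon \cite{CP}. For the stationary analogue of $A^Q$ on a torus, Knorst and Lopes \cite{KL} computed the second variation and noted that it can have either sign.

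The time dependent minimum problem, described in \cite{M1} as unsolved, is the subject of two papers by Morato. Theorem 1 of \cite{M1} asserts that a regular solution without nodes is a global minimiser. Theorem 2 of \cite{M2} allows a finite union of regular nodal sets. It assumes that $\psi$ is determined by $\rho_0,\rho_1$ up to a constant phase and that $v\ne0$ off the nodes, and it asserts minimality among the regular flows that vanish at the nodes of $\psi$. The same paper suggests that nodes are intrinsically unstable.

We show that both assertions are false, and we find the exact range in which minimality does hold. For a competing flow $(\rho',v')$ put
$$
\Theta:=\int_0^1\frac{I(\rho'_t|\rho_t)}{H(\rho'_t|\rho_t)}\,dt,
$$
where $I$ is the relative Fisher information and $H$ the relative entropy. If the phase of $\psi$ is single-valued, we prove that
\begin{equation}\label{intro}
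A^Q(\rho',v')-A^Q(\rho,v)\ge\Big(1-\frac{\Theta^2}{16\pi^2}\Big)\int_0^1\!\!\int_{\R^d}|v'-v|^2\rho'\,dx\,dt .
\end{equation}
The competitor need not be close to the solution, and the constant is optimal for \emph{each} solution. If the phase is not single-valued, competitors with arbitrarily small $\Theta$ have lower action. Hence the evolution is optimal among the competitors with $\Theta\le\theta$ if and only if $\theta\le4\pi$ and its phase is single-valued.

We only assume that $\psi$ is continuous and has finite energy. Nothing is required of the shape of the nodal set or of the zeros of $v$, and uniqueness is not assumed. Nodes turn out to matter only through the winding of the phase. Nodal walls, like the one in the example of \cite{M2}, do not change the threshold, whereas generic nodes destroy even stationarity. This gives a precise form to the instability suggested in \cite{M2}.

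Several ingredients are known for smooth positive densities. The relative kinetic energy and relative Fisher information used below appear in the relative energy method \cite{GLT}, and their difference is a nonlinear form of the second variation in \cite{KL}. The formula for the derivative of $H$ is in \cite{PT}. Deducing least action from a Poincar\'e inequality in time is classical, and was done for ideal fluids by Brenier \cite{B}. The importance of circulation around nodes was stressed by Wallstrom \cite{W}. The new step is to apply that Poincar\'e inequality to $\sqrt H$, with $I/H$ as the rate of the clock. To our knowledge, \eqref{intro} and the resulting characterisation have not appeared before.

\medskip
The plan is the following. Section 2 introduces the competitors and the problems $P_\theta$. Section 3 characterises extremality. Section 4 proves the chain rules needed in the presence of nodes. Section 5 studies the relative entropy and derives the sharp inequality. Section 6 contains the optimality theorem, its consequences, and a counterexample satisfying all the hypotheses of \cite{M2}.

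\section{Proper characteristics and position of the optimisation problem}

We write $\Omega:=\R^d\times[0,1]$ and $\iint$ for the integral over $\Omega$. The operator $\nabla$ acts on $x$ only. A dot denotes the derivative of a function of one variable, and a prime is never a derivative. We fix a compactly supported mollifier $\eta_\delta\ge0$ on $\R^d$.

\medskip
1) {\bf The fluid associated with a wave function}
\medskip

We assume throughout that

\medskip
\noindent (A)\quad $\psi\in C([0,1];H^1(\R^d))$ solves \eqref{Sch}, has $L^2$ norm one, and is continuous on $\Omega$.
\medskip

\noindent This holds if $\psi_0\in H^s$ with $s\ge1$ and $s>d/2$, so in dimension one it holds for every solution of finite energy. Put
$$
N:=\{\psi=0\},\qquad G:=\Omega\setminus N,\qquad G^\circ:=G\cap\{0<t<1\}.
$$
On $G$ define $R:=\ln|\psi|$ and $u+iv:=\nabla\psi/\psi$. Near each point of $G$ we have $\psi=e^{R+iS}$ with $S$ continuous. There $\nabla R=u$, $\nabla S=v$, and Madelung's equations
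\begin{equation}\label{Mad}
\partial_tR=-\tfrac12\nabla\cdot v-u\cdot v,\qquad
\partial_tS=\tfrac12\nabla\cdot u+\tfrac12(u^2-v^2)
\end{equation}
hold in the sense of distributions. Indeed $\psi*\eta_\delta$ is a smooth solution of \eqref{Sch}. It converges to $\psi$ locally uniformly and its gradient converges in $L^2(\Omega)$, so one can pass to the limit in the equation for its logarithm.

We say that $\psi$ has a \emph{single-valued phase} if $S$ can be chosen continuous on all of $G$. Equivalently, $\psi$ has winding number zero along every loop in $G$. These are loops in space-time, so the condition is a restriction even for $d=1$.

\medskip
2) {\bf Proper characteristics and competitors}
\medskip

We work in Carlen's class \cite{C}, as in \cite{M2}.

\begin{defn}
A pair $(\rho',v')$ belongs to $\mathcal P$ if $t\mapsto\rho'_t$ is a weakly continuous family of probability densities, $\sqrt{\rho'}\in L^2(0,1;H^1(\R^d))$, and
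$$
\iint(v'^2+u'^2)\rho'<\infty,\qquad \partial_t\rho'+\nabla\cdot(\rho'v')=0\quad\text{in distributions}.
$$
Here $u':=\frac12\nabla\ln\rho'$ on $\{\rho'>0\}$. Velocities are set to zero where the density vanishes.
\end{defn}

The pair $(\rho,v)$ of $\psi$ belongs to $\mathcal P$, since $(u^2+v^2)\rho=|\nabla\psi|^2$ almost everywhere.

\begin{defn}
A \emph{competitor} is a pair $(\rho',v')\in\mathcal P$ such that $\rho'_0=\rho_0$, $\rho'_1=\rho_1$, $\rho'=0$ a.e.\ on $N$, and
$$
K:=\iint|v'-v|^2\rho'<\infty,\qquad F:=\iint|u'-u|^2\rho'<\infty .
$$
\end{defn}

Every competitor satisfies $\iint(u^2+v^2)\rho'<\infty$. We attach to it the quantities
$$
H(t):=\int\rho'_t\ln\frac{\rho'_t}{\rho_t}\,dx,\qquad
I(t):=4\int|u'-u|^2\rho'_t\,dx,\qquad
\Theta:=\int_{\{H>0\}}\frac{I}{H}\,dt .
$$
We shall see in Lemma \ref{entropy} that $H$ is finite and continuous.

To interpret $\Theta$, put $q_t(0):=0$ and, for $g\ne0$,
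$$
q_t(g):=\frac{\int|\nabla(g/\rho_t)|^2\rho_t\,dx}{\int(g/\rho_t)^2\rho_t\,dx}
=\frac{\int|\nabla g-2gu|^2\rho_t^{-1}dx}{\int g^2\rho_t^{-1}dx}.
$$
This is the mean square wave number of a disturbance $g$ of the density. Suppose that $f:=\rho'_t/\rho_t$ satisfies $0<m\le f\le M$ and $f\not\equiv1$. We have $I=\int|\nabla f|^2f^{-1}\rho_t$ and $H=\int(f\ln f-f+1)\rho_t$, and the last bracket lies between $(f-1)^2/2M$ and $(f-1)^2/2m$. Hence
\begin{equation}\label{freq}
\frac{2m}{M}\,q_t(\rho'_t-\rho_t)\le\frac{I(t)}{H(t)}\le\frac{2M}{m}\,q_t(\rho'_t-\rho_t).
\end{equation}
A weak ripple of wave number $k$ lasting a time $\tau$ thus has $\Theta\approx2k^2\tau$. The bound $\Theta\le4\pi$ says that it lasts at most half a period of the free frequency $k^2/2$.

\medskip
{\bf Example.} Large deformations can also have $\Theta\le4\pi$. Let $\rho_t$ and $\rho'_t$ be proportional to $P(x)^2e^{-x^2/2r}$ and $P(x)^2e^{-x^2/2r'}$, where $P$ is a real homogeneous polynomial of degree $n$. With $\mu:=r'/r$ one computes
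$$
H=\tfrac12(d+2n)(\mu-1-\ln\mu),\qquad I=(d+2n)(\mu-1)^2/r'.
$$
Since $\mu-1-\ln\mu\ge(\mu-1)^2/(2\max(1,\mu))$, it follows that
\begin{equation}\label{dil}
\Theta\le4\int_0^1\frac{dt}{\min(r(t),r'(t))}.
\end{equation}
The example of \cite{M2} has $d=1$, $P=x$, $r=1+t^2/4$ and a single-valued phase. Every competitor of the above form with $r'\ge1/\pi$ has $\Theta\le4\pi$, however large $r'$ becomes.

\medskip
3) {\bf Position of the problem}
\medskip

For $0<\theta\le\infty$ let $\mathcal C_\theta$ be the set of competitors with $\Theta\le\theta$. It contains $(\rho,v)$, and $\mathcal C_\infty$ is the set of all competitors. We ask whether $(\rho,v)$ solves
$$
P_\theta:\qquad\qquad\min_{(\rho',v')\in\mathcal C_\theta}A^Q(\rho',v').
$$

\section{A necessary and sufficient condition for extremality}

For a competitor put
\begin{gather*}
\ell:=v\cdot v'-u\cdot u'+\tfrac12(u^2-v^2),\\
L(\rho',v'):=\iint\ell\rho',\qquad \Gamma:=L(\rho',v')-L(\rho,v).
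\end{gather*}
Pointwise, $v'^2-u'^2=|v'-v|^2-|u'-u|^2+2\ell$. Therefore
\begin{equation}\label{excess}
A^Q(\rho',v')-A^Q(\rho,v)=K-F+2\Gamma .
\end{equation}

A \emph{variation} is a pair $(g,h)\in C_c^\infty(G^\circ;\R\times\R^d)$ with $\partial_tg+\nabla\cdot h=0$. If $\eps$ is so small that $|\eps g|\le\rho/2$, the formulas
$$
\rho^\eps:=\rho+\eps g,\qquad\rho^\eps v^\eps:=\rho v+\eps h
$$
define a competitor with exactly the same nodes as $\psi$. For this competitor
\begin{equation}\label{KF}
K=\eps^2\iint\frac{|h-gv|^2}{\rho^\eps},\qquad
F=\frac{\eps^2}4\iint\frac{|\nabla g-2gu|^2}{\rho^\eps},
\end{equation}
and $\Gamma=\eps\,\gamma(g,h)$, where
$$
\gamma(g,h):=\iint\Big(v\cdot h-\tfrac12u\cdot\nabla g+\tfrac12(u^2-v^2)g\Big).
$$
Thus $2\gamma$ is the first variation of $A^Q$. The next lemma is a global version of the gradient condition in \cite{GM} and \cite[Lemma 1]{M2}.

\begin{lem}\label{extremal}
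{\rm a)} $\gamma(\nabla\cdot\xi,-\partial_t\xi)=0$ for every $\xi\in C_c^\infty(G^\circ;\R^d)$.

{\rm b)} $\gamma$ vanishes on all variations if and only if $\psi$ has a single-valued phase.
\end{lem}

\begin{proof}
By \eqref{Mad}, the distribution $\omega:=(v,\frac12\nabla\cdot u+\frac12(u^2-v^2))$ on $G^\circ$ is the space-time gradient of every local phase. Moreover $\gamma(g,h)=\langle\omega,(h,g)\rangle$. So if a continuous phase $S$ exists near the support of a variation, then
$$
\gamma(g,h)=-\iint S\,(\partial_tg+\nabla\cdot h)=0 .
$$
This proves the sufficiency in b). It also proves a), after splitting $\xi$ by a partition of unity.

Suppose that the phase is not single-valued. Then $\psi$ has winding number $n\ne0$ along some loop in $G$. After a small deformation, this is a smooth loop $X:[0,1]\to G^\circ$. Let $\varrho$ be a space-time mollifier supported in a ball whose radius is less than the distance from the loop to the complement of $G^\circ$. Put
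$$
(h,g)(Y):=\int_0^1\varrho(Y-X(s))\,\dot X(s)\,ds,\qquad Y=(x,t).
$$
The space-time divergence of this field is $-\int_0^1\frac d{ds}\varrho(Y-X(s))\,ds=0$, so $(g,h)$ is a variation. Let $S^s$ be the phase on the ball centred at $X(s)$ obtained by continuation along the loop. Then
$$
\frac d{ds}\int\varrho(Y-X(s))S^s(Y)\,dY=\langle\omega,\varrho(\cdot-X(s))\rangle\cdot\dot X(s).
$$
Since $S^1=S^0+2\pi n$, integration in $s$ gives $\gamma(g,h)=2\pi n\ne0$.
\end{proof}

No bound on $\Theta$ can hide a nonzero first variation.

\begin{lem}\label{small}
Let $(g,h)$ be a variation and let $0<\theta<\infty$. There is a variation $(\tilde g,\tilde h)$ with $\gamma(\tilde g,\tilde h)=\gamma(g,h)$ whose competitors belong to $\mathcal C_\theta$ for all small $\eps$.
\end{lem}

\begin{proof}
Put $\kappa:=\theta/12$. We construct $\xi\in C_c^\infty(G^\circ;\R^d)$ such that $\tilde g:=g+\nabla\cdot\xi$ satisfies
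\begin{equation}\label{goal}
\int_0^1q_t(\tilde g_t)\,dt\le2\kappa .
\end{equation}
With $\tilde h:=h-\partial_t\xi$, the claim then follows from Lemma \ref{extremal}\,a) and from \eqref{freq} with $m=\frac12$, $M=\frac32$.

\emph{Step 1: spreading mass over a nodal domain.} Fix $s\in[0,1]$ and a connected component $D$ of $G_s:=\{x:\psi(x,s)\ne0\}$. We claim that some $e\in C_c^\infty(D)$ has $\int e=1$ and $q_s(e)<\kappa$.

Take smooth cutoffs $\chi,\zeta$ with values in $[0,1]$, such that $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[2,\infty)$, $\zeta\in C_c^\infty(\R^d)$ and $\zeta=1$ near $0$. The function $\varphi_n:=\mathbf 1_D\,\chi(n\rho_s)\,\zeta(x/n)$ is continuous, belongs to $H^1$, and has compact support in $D$. Moreover $\int\varphi_n^2\rho_s\to\int_D\rho_s>0$, while
$$
\int|\nabla\varphi_n|^2\rho_s\le C\int_{\{0<\rho_s\le2/n\}}|\nabla\psi_s|^2+\frac C{n^2}\longrightarrow0 .
$$
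So $q_s(\rho_s\varphi_n)\to0$. Mollifying $\rho_s\varphi_n$ for a large $n$, and normalising, gives $e$.

\emph{Step 2: construction near one time.} There are a compact set $E\subset G_s$ and a relatively open interval $J_s\ni s$ such that $g_t$ is supported in $E$ for $t\in J_s$. The set $E$ meets finitely many components $D_1,\dots,D_p$ of $G_s$. With $e_1,\dots,e_p$ given by Step 1, put
$$
g^s_t:=\sum_{i=1}^p\Big(\int_{D_i}g_t\,dx\Big)e_i .
$$
The difference $g^s_t-g_t$ has integral zero on each $D_i$. By the Poincar\'e lemma with compact supports, it equals $\nabla\cdot\xi^s_t$, with $\xi^s_t$ supported in a fixed compact subset of $G_s$. The usual construction (a partition of unity, chains of overlapping cubes, iterated primitives) is linear. Hence $\xi^s$ is smooth in $(x,t)$, and $\xi^s_t=0$ whenever $g_t=0$.

By (A) we may shrink $J_s$ so that, for $t\in J_s$, all these supports stay in $G_t$ and $q_t(e_i)<\kappa$. The $e_i$ have disjoint supports, so $q_t(g^s_t)<\kappa$ on $J_s$.

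\emph{Step 3: gluing.} Choose $0=t_0<\dots<t_l=1$ such that each $[t_{j-1},t_j]$ lies in some $J_{s_j}$. For small $\tau$, take a smooth partition of unity $(\alpha_j)$ on $[0,1]$ with $\alpha_j$ supported within distance $\tau$ of $[t_{j-1},t_j]$. Put $\xi:=\sum_j\alpha_j\xi^{s_j}$, so that $\tilde g=\sum_j\alpha_jg^{s_j}$.

If $t$ is farther than $\tau$ from $t_1,\dots,t_{l-1}$, then $q_t(\tilde g_t)<\kappa$. If $|t-t_j|\le\tau$ with $0<j<l$, then $\tilde g_t$ lies in the span of the functions $e_i$ attached to $s_j$ and $s_{j+1}$. On this fixed finite dimensional space, $q_t\le C$ with $C$ independent of $\tau$. The integral in \eqref{goal} is therefore at most $\kappa+2lC\tau$, and we take $\tau$ small.
\end{proof}

\section{Digression: chain rules along proper characteristics}

To treat general competitors we must differentiate integrals of $\ln\psi$ against $\rho'$, although $\ln\psi$ is singular on $N$. We use renormalisation in the spirit of DiPerna and Lions \cite{DL}. Fix a smooth odd function $T$ with $0\le\dot T\le1$, $T(s)=s$ for $|s|\le1$, and $T$ constant on $[2,\infty)$. Put $T_n(s):=nT(s/n)$.

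\begin{prop}\label{renorm}
Let $(\rho',v')\in\mathcal P$. Let $\beta\in C^2([0,\infty))$ satisfy $\beta(0)=0$, with $\dot\beta(r)$ and $r\ddot\beta(r)$ bounded. Let $\varphi$ be smooth in $x$ and absolutely continuous in $t$, with $\varphi$ and $\nabla\varphi$ bounded and $\partial_t\varphi\in L^1(0,1;L^\infty)$. Then, for every $t$,
\begin{multline*}
\Big[\int\beta(\rho')\varphi\,dx\Big]_0^t=\int_0^t\!\!\int\Big(\beta(\rho')\partial_t\varphi+\dot\beta(\rho')\rho'v'\cdot\nabla\varphi\\
+2\rho'^2\ddot\beta(\rho')\,u'\cdot v'\,\varphi\Big).
\end{multline*}
\end{prop}

\begin{proof}
Put $r:=\rho'*\eta_\delta$ and $j:=(\rho'v')*\eta_\delta$. Then $r$ is absolutely continuous in time and $\partial_tr=-\nabla\cdot j$. An integration by parts gives
$$
\Big[\int\beta(r)\varphi\Big]_0^t=\int_0^t\!\!\int\Big(\beta(r)\partial_t\varphi+\dot\beta(r)j\cdot\nabla\varphi+\ddot\beta(r)\nabla r\cdot j\,\varphi\Big).
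$$
As $\delta\to0$, we have $r_t\to\rho'_t$ in $L^1(\R^d)$ for every $t$. Also $j\to\rho'v'$ and $\nabla r\to2\rho'u'$ in $L^1(\Omega)$. This settles all terms except the last.

By the Cauchy--Schwarz inequality, $|j|^2\le r\,(\rho'v'^2)*\eta_\delta$ and $|\nabla r|^2\le4r\,(\rho'u'^2)*\eta_\delta$. Thus
$$
|\ddot\beta(r)\nabla r\cdot j|\le C\,\big((u'^2+v'^2)\rho'\big)*\eta_\delta .
$$
The right side converges in $L^1(\Omega)$ to a function that vanishes on $\{\rho'=0\}$. Along a subsequence everything converges almost everywhere, and the generalised dominated convergence theorem applies.
\end{proof}

\begin{prop}\label{product}
Let $(\rho',v')\in\mathcal P$ and let $f$ be bounded and continuous on $\Omega$. Assume that $\partial_tf=\nabla\cdot B+c$ in distributions, and that $|\nabla f|^2+|B|^2+|c|$ is integrable on $\Omega$ both for $dx\,dt$ and for $\rho'dx\,dt$. Then, for every $t$,
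$$
\Big[\int f\rho'dx\Big]_0^t=\int_0^t\!\!\int(v'\cdot\nabla f-2u'\cdot B+c)\rho' .
$$
\end{prop}

\begin{proof}
Apply Proposition \ref{renorm} with $\beta=T_n$ and $\varphi=f*\eta_\delta$, and integrate by parts the term containing $\nabla\cdot(B*\eta_\delta)$. The function $T_n(\rho')$ is bounded. Both $\nabla T_n(\rho')=2\dot T_n(\rho')\rho'u'$ and $\dot T_n(\rho')\rho'v'$ belong to $L^2(\Omega)$. So we can let $\delta\to0$, and we obtain
\begin{multline*}
\Big[\int fT_n(\rho')\Big]_0^t=\int_0^t\!\!\int\Big(T_n(\rho')c+\dot T_n(\rho')\rho'(v'\cdot\nabla f-2u'\cdot B)\\
+2\rho'^2\ddot T_n(\rho')\,u'\cdot v'f\Big).
\end{multline*}
As $n\to\infty$, $T_n(r)\to r$ with $0\le T_n(r)\le r$, while $\dot T_n(r)\to1$ and $r\ddot T_n(r)\to0$ boundedly. Dominated convergence concludes the proof.
\end{proof}

\begin{prop}\label{chain}
Let $\Phi(R,S)$ be smooth, bounded together with its first and second derivatives, and zero for $R\le-M$. Assume that $\psi$ has a single-valued phase $S$, or that $\Phi$ does not depend on $S$. Put $f:=\Phi(R,S)$ on $G$ and $f:=0$ on $N$. Then, for every competitor and every $t$,
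\begin{multline}\label{chainf}
\Big[\int f\rho'dx\Big]_0^t=\int_0^t\!\!\int\Big(\Phi_R\,(u\cdot v'+u'\cdot v-u\cdot v)+\Phi_S\,\ell\\
+\tfrac12(\Phi_{RR}-\Phi_{SS})\,u\cdot v+\tfrac12\Phi_{RS}(v^2-u^2)\Big)\rho' .
\end{multline}
\end{prop}

\begin{proof}
The function $f$ is bounded and continuous, and it vanishes near $N$. We claim that $\nabla f=\Phi_Ru+\Phi_Sv$ and $\partial_tf=\nabla\cdot B+c$, where
\begin{align*}
B&:=\tfrac12(\Phi_Su-\Phi_Rv),\\
c&:=-\Phi_R\,u\cdot v+\tfrac12(\Phi_S-\Phi_{RS})(u^2-v^2)+\tfrac12(\Phi_{RR}-\Phi_{SS})\,u\cdot v .
\end{align*}
The claim is local, and it is trivial near $N$. Near a point of $G$ it follows from \eqref{Mad} for the smooth solution $\psi*\eta_\delta$, and it passes to the limit as in Section 2.

Finally, $|\nabla f|^2+|B|^2+|c|$ is bounded by $C(u^2+v^2)\mathbf 1_{\{R\ge-M\}}$. This function is integrable against $\rho'$, and it is at most $Ce^{2M}|\nabla\psi|^2$. Proposition \ref{product} now gives \eqref{chainf}.
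\end{proof}

\begin{lem}\label{Gzero}
If $\psi$ has a single-valued phase, then $\Gamma=0$ for every competitor.
\end{lem}

\begin{proof}
Take $\Phi:=\chi(3+R/n^2)\,T_n(S)$, with $\chi$ as in the proof of Lemma \ref{small}, and call $f_n$ the corresponding function on $\Omega$. The derivatives $\Phi_R,\Phi_{RR},\Phi_{RS},\Phi_{SS}$ are uniformly $O(1/n)$, while $\Phi_S\to1$ boundedly on $G$. Since $\rho'=0$ a.e.\ on $N$, formula \eqref{chainf} yields
$$
L(\rho',v')=\lim_{n\to\infty}\Big(\int f_n(x,1)\rho_1\,dx-\int f_n(x,0)\rho_0\,dx\Big).
$$
The right side is the same for all competitors, including $(\rho,v)$.
\end{proof}

\section{The relative entropy as an ancillary functional}

In view of \eqref{excess}, it remains to compare $F$ with $K$. This section makes no assumption on the phase.

\begin{lem}\label{entropy}
For every competitor, $H$ is finite and absolutely continuous, $H(0)=H(1)=0$, and
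\begin{equation}\label{Hdot}
\dot H=2\int(u'-u)\cdot(v'-v)\,\rho'_t\,dx\qquad\text{for a.e. }t .
\end{equation}
\end{lem}

\begin{proof}
Put $\lambda_n(r):=T_n(\ln r)$ and $\lambda_n(0):=-nT(2)$. Apply Proposition \ref{renorm} with $\varphi=1$ and $\beta(r)=r\lambda_n(r)$. For $r>0$, $r\ddot\beta(r)=(\dot T_n+\ddot T_n)(\ln r)$ tends boundedly to $1$. Hence
$$
\Big[\int\lambda_n(\rho')\rho'\Big]_0^t\longrightarrow2\int_0^t\!\!\int u'\cdot v'\rho' .
$$
Proposition \ref{chain} with $\Phi=T_n(2R)+nT(2)$ gives
$$
\Big[\int\lambda_n(\rho)\rho'\Big]_0^t\longrightarrow2\int_0^t\!\!\int(u\cdot v'+u'\cdot v-u\cdot v)\rho' .
$$
We subtract, and the terms at time $0$ cancel:
$$
\int\big(\lambda_n(\rho'_t)-\lambda_n(\rho_t)\big)\rho'_t\longrightarrow2\int_0^t\!\!\int(u'-u)\cdot(v'-v)\rho' .
$$
On $\{\rho'_t>0\}$ the difference $\lambda_n(\rho'_t)-\lambda_n(\rho_t)$ converges to $\ln(\rho'_t/\rho_t)\in(-\infty,\infty]$, and it lies between $0$ and this limit. The negative part of $\rho'_t\ln(\rho'_t/\rho_t)$ is at most $\rho_t$. By dominated convergence for the negative parts and Fatou's lemma for the positive parts, the left side tends to $H(t)$. This proves finiteness and \eqref{Hdot}. The end values vanish because the end densities agree.
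\end{proof}

\begin{prop}\label{wirt}
Every competitor with $\Theta<\infty$ satisfies
$$
F\le\Big(\frac\Theta{4\pi}\Big)^2K .
$$
\end{prop}

\begin{proof}
Let $w:=I/H$ on $\{H>0\}$ and $w:=0$ elsewhere. If $H(t)=0$ then $\rho'_t=\rho_t$, so $wH=I$ for almost every $t$. Fix $\mu>0$ with $\mu\Theta<\pi$ and put
$$
p(t):=\mu\tan\Big(\mu\int_0^tw\,ds-\frac{\mu\Theta}2\Big).
$$
This function is bounded and absolutely continuous, and $\dot p=(\mu^2+p^2)w$. Therefore $\frac d{dt}(pH)=(\mu^2+p^2)I+p\dot H$. By \eqref{Hdot},
\begin{align*}
\int|v'-v+4p(u'-u)|^2\rho'_t
&=\int|v'-v|^2\rho'_t+4p\dot H+4p^2I\\
&=\int|v'-v|^2\rho'_t-4\mu^2I+4\frac d{dt}(pH).
\end{align*}
Integrate over $[0,1]$, using $H(0)=H(1)=0$ and $\int_0^1I\,dt=4F$. We get
\begin{equation}\label{square}
K-16\mu^2F=\iint|v'-v+4p(u'-u)|^2\rho'\ge0 .
\end{equation}
Now let $\mu\uparrow\pi/\Theta$, or $\mu\to\infty$ if $\Theta=0$.
\end{proof}

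For every solution and at every level $\theta$, the constant cannot be improved.

\begin{prop}\label{sharp}
{\rm a)} Let $0<\theta<\infty$ and $0<c<(\theta/4\pi)^2$. There is a variation whose competitors satisfy $\Gamma=0$, $\Theta\le\theta$ and $F>cK>0$ for all small $\eps\ne0$.

{\rm b)} $A^Q$ is unbounded below on the competitors obtained from variations.
\end{prop}

\begin{proof}
Choose a closed ball $U$ and times $a<b$ with $U\times[a,b]\subset G^\circ$. On this set $\rho$ is bounded above and below by positive constants, and $u_t,v_t$ are bounded in $L^2(U)$. Take nonzero functions $\zeta\in C_c^\infty(\operatorname{int}U)$ and $\sigma\in C_c^\infty((0,1))$. For $k\ge1$ and $0<\tau\le b-a$ put
$$
\xi:=\frac1k\,\sigma\Big(\frac{t-a}\tau\Big)\zeta(x)\sin(kx_1)\,\mathbf e_1,\qquad g:=\nabla\cdot\xi,\qquad h:=-\partial_t\xi .
$$
Then $\Gamma=0$ by Lemma \ref{extremal}\,a). Also $g=\sigma(\frac{t-a}\tau)g_k(x)$, where $g_k:=\zeta\cos kx_1+k^{-1}\partial_1\zeta\sin kx_1$.

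a) The infimum of $\int\dot\sigma^2/\int\sigma^2$ is $\pi^2$. So we can choose $\sigma$ and $0<\theta_1<\theta$ with $\theta_1^2\int\sigma^2>16c\int\dot\sigma^2$. Take $\tau:=\theta_1/2k^2$ and put $c_0:=\frac12\int\zeta^2/\rho_a$. By the continuity of $\rho$ and the Riemann--Lebesgue lemma, as $k\to\infty$,
$$
\int\frac{g_k^2}{\rho_t}\to c_0,\qquad
\int\frac{\zeta^2\sin^2kx_1}{\rho_t}\to c_0,\qquad
\frac1{k^2}\int\frac{|\nabla g_k-2g_ku|^2}{\rho_t}\to c_0,
$$
uniformly for $t\in[a,a+\tau]$. Since $\iint|gv|^2/\rho=O(\tau)$, it follows that
\begin{gather*}
\iint\frac{|h-gv|^2}\rho\to\frac{2c_0}{\theta_1}\int\dot\sigma^2,\qquad
\frac14\iint\frac{|\nabla g-2gu|^2}\rho\to\frac{c_0\theta_1}8\int\sigma^2,\\
\limsup_{k\to\infty}\ 2\int_0^1q_t(g_t)\,dt\le\theta_1 .
\end{gather*}
The second limit exceeds $c$ times the first. Fix a large $k$. As $\eps\to0$, $\rho^\eps/\rho\to1$ uniformly, so the claim follows from \eqref{KF} and \eqref{freq}.

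b) Take $\tau:=b-a$, and fix $\eps>0$ such that $|\eps g|\le\rho/2$ for all $k\ge1$. By \eqref{KF}, $K$ stays bounded as $k\to\infty$, while $F\ge c_1k^2-c_2$ with $c_1>0$. By \eqref{excess} the action tends to $-\infty$.
\end{proof}

\section{Optimality result}

\begin{thm}\label{main}
Let $\psi$ satisfy {\rm(A)}.

{\rm i)} Every competitor with $\Theta<\infty$ satisfies
\begin{equation}\label{mainineq}
A^Q(\rho',v')-A^Q(\rho,v)\ge2\Gamma+\Big(1-\Big(\frac\Theta{4\pi}\Big)^2\Big)K ,
\end{equation}
and $\Gamma=0$ if $\psi$ has a single-valued phase. For no $\psi$ can $4\pi$ be replaced by a larger number.

{\rm ii)} For $0<\theta\le\infty$, the pair $(\rho,v)$ solves $P_\theta$ if and only if $\theta\le4\pi$ and $\psi$ has a single-valued phase. If moreover $\theta<4\pi$, it is the only minimiser.

{\rm iii)} In all other cases $(\rho,v)$ is not even a local minimiser: for some variation and all small $\eps>0$,
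$$
(\rho^\eps,v^\eps)\in\mathcal C_\theta\qquad\text{and}\qquad A^Q(\rho^\eps,v^\eps)<A^Q(\rho,v).
$$

{\rm iv)} The infimum in $P_\infty$ is $-\infty$, even among competitors with exactly the same nodes as $\psi$.
\end{thm}

\begin{proof}
Part i) follows from \eqref{excess}, Proposition \ref{wirt}, Lemma \ref{Gzero} and Proposition \ref{sharp}\,a). Part iv) is Proposition \ref{sharp}\,b).

Suppose that the phase is single-valued and $\theta\le4\pi$. Then \eqref{mainineq} shows that $(\rho,v)$ solves $P_\theta$. If $\theta<4\pi$, any minimiser has $K=0$. By \eqref{Hdot} this gives $H\equiv0$, so $\rho'=\rho$ and $v'=v$ almost everywhere.

It remains to prove iii), which contains the necessity in ii). Since the sets $\mathcal C_\theta$ increase with $\theta$, we may take $\theta$ finite. If $\theta>4\pi$, use Proposition \ref{sharp}\,a) with $c=1$. It gives $\Gamma=0$ and $F>K$, so the action decreases by \eqref{excess}.

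If the phase is not single-valued, Lemma \ref{extremal}\,b) gives a variation with $\gamma\ne0$, and after a change of sign $\gamma<0$. By Lemma \ref{small} we may assume that its competitors lie in $\mathcal C_\theta$. By \eqref{excess} and \eqref{KF} the action changes by $2\eps\gamma+O(\eps^2)$, which is negative for small $\eps>0$.
\end{proof}

Our first consequence is that generic nodes are incompatible with optimality.

\begin{cor}
Let $\psi_0$ belong to every $H^s$, let $\phi$ be a Gaussian solution of \eqref{Sch}, and let $0<\theta\le4\pi$. For almost every $c\in\mathbb C$, the normalisation of $\psi-c\phi$ solves its problem $P_\theta$ if and only if it has no node with $0<t<1$.
\end{cor}

\begin{proof}
By Sard's theorem, almost every $c$ is a regular value of $\psi/\phi$ on $\R^d\times(0,1)$. For such $c$, the differential of $\psi-c\phi$ has real rank two at any node with $0<t<1$. A small loop in a transversal plane then has winding number $\pm1$. If there is no such node, every loop avoiding the nodes can be pushed into $\R^d\times(0,1)$ and contracted there, so the phase is single-valued. Apply Theorem \ref{main}\,ii).
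\end{proof}

Uniqueness for the two-time problem is a hypothesis in \cite{M2}. Below the threshold it becomes a conclusion.

\begin{cor}
Let $\psi$ and $\tilde\psi$ satisfy {\rm(A)} and have single-valued phases. Suppose that the flow of each is a competitor for the other, with $\Theta<4\pi$ in both cases. Then $\tilde\psi=e^{i\alpha}\psi$ for a real constant $\alpha$. The number $4\pi$ cannot be increased.
\end{cor}

\begin{proof}
By Theorem \ref{main}\,ii) the two actions are equal, and then the two flows coincide. By \eqref{Mad} the difference of the phases is a constant $\alpha$ on some space-time ball. There the solution $\tilde\psi-e^{i\alpha}\psi$ vanishes. The only characteristic hyperplanes of \eqref{Sch} are $t=\mathrm{const}$, so by Holmgren's theorem \cite[Theorem 8.6.8]{Ho} it vanishes on $\R^d$ during an interval of time. By unitarity it vanishes identically.

For sharpness, normalise the Gaussian solutions $z^{-d/2}e^{-x^2/2z}$, where $z=a+i(t-\frac12)$ and $a>0$. Their variance in each coordinate is $r_a(t)=|z|^2/2a$. For $a\ne\frac12$, the parameters $a$ and $1/(4a)$ give different flows with the same end densities, and each is a competitor for the other. As $a\to\frac12$, both variances tend uniformly to $\frac14+(t-\frac12)^2$. The bound \eqref{dil} for both values of $\Theta$ therefore tends to
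$$
4\int_0^1\frac{dt}{\frac14+(t-\frac12)^2}=4\pi .\qedhere
$$
\end{proof}

\medskip
{\bf A counterexample to Theorem 2 of \cite{M2}.} A variation changes density and current by smooth functions with compact support in $G^\circ$. It therefore preserves the nodes, the end densities and the regularity classes of \cite{M1,M2}. By Theorem \ref{main}, the conclusions of both papers fail at every solution in those classes that satisfies (A). For \cite{M1} any Gaussian packet is an example. We now check that the additional hypotheses of \cite{M2} can be met.

Let $d=2$, $z:=\frac12+i(t-\frac12)$, $y:=(x_1,x_2-t)$, and
$$
\psi:=C\,x_1z^{-2}e^{-y^2/2z}e^{i(x_2-t/2)} .
$$
This is a Galilean transform of the $x_1$-derivative of a Gaussian solution. Its nodal set is the plane $x_1=0$, its density is smooth with finite variance, and off the nodes
$$
v=\mathbf e_2+\frac{t-\frac12}{|z|^2}\,y .
$$
Thus $\rho v\to0$ at the nodes, and $(\rho,v)$ belongs to the class $\Xi$ of \cite{M2}. For $x_1\ne0$ the first component of $v$ vanishes only at $t=\frac12$, and then $v=\mathbf e_2$. So $v$ never vanishes off the nodes.

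It remains to prove uniqueness. We have $\rho_0=\phi^2$ and $\rho_1=\phi^2(\cdot-\mathbf e_2)$, where $\phi$ is the normalised multiple of $x_1e^{-x^2/2}$. Its unitary Fourier transform satisfies $|\hat\phi|=|\phi|$. Let $\tilde\psi$ be any $L^2$ solution with these end densities, and put $f:=e^{ix^2/2-ix_2}\tilde\psi_0$. The formula for the free propagator gives $|\hat f(\xi)|=|\tilde\psi_1(\xi+\mathbf e_2)|$, so $|f|=|\hat f|=|\phi|$. Hence $f$ is smooth, and by Plancherel's theorem
$$
\|\nabla f\|_{L^2}=\|\nabla\phi\|_{L^2}=\|\nabla|f|\|_{L^2}.
$$
It follows that $f$ has constant argument on each of the half planes $\pm x_1>0$, so that $f=c_\pm\phi$ there. Continuity of $\partial_1f$ forces $c_+=c_-$. Thus $\tilde\psi$ is determined up to a constant phase.

All the hypotheses of \cite[Theorem 2]{M2} hold. Yet the action is unbounded below on elements of $\Xi$ with the same nodes and the same end densities.

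\begin{rem}
The proofs in \cite{M1,M2} represent $A^Q$ by a convex functional of the drift process, and pass from stationarity along a family of flows to minimality along it. The drift processes of that family do not lie on a straight line, so convexity does not justify this step.
\end{rem}

\begin{rem}
Theorem \ref{main} holds also for $i\partial_t\psi+\frac12\nabla^2\psi=V\psi$ with a bounded real potential, and the action $A^Q-2\iint V\rho'$. One adds $-V$ to the right side of the second equation in \eqref{Mad} and to $\ell$, and $-\Phi_SV$ to $c$ in Proposition \ref{chain}. The last term is integrable because $\{R\ge-M\}$ has finite measure. The quantities $K$, $F$, $H$ and $\Theta$ do not involve $V$, so the threshold is again $4\pi$.
\end{rem}

\begin{rem}
The class $\mathcal C_\theta$ is defined relative to $\psi$, so Theorem \ref{main} does not construct a solution from $\rho_0$ and $\rho_1$. Part iv) shows that unrestricted minimisation of $A^Q$ cannot do so either. Flows with $F=\infty$, such as those that fill in a nodal wall, are outside the scope of \eqref{mainineq}.
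\end{rem}

\end{document}
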